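\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\conn}{$(n{-}1)$-connected}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the Nagy--Nordstr\"om formality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nagy and Nordstr\"om
that the Bianchi-Massey tensor and the pentagonal Massey tensor are the only
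obstructions to formality of a closed \conn{} manifold of dimension at most
$5n-2$, where $n \geq 2$. The same argument proves their conjecture that, when
the first tensor vanishes, the second tensor and the cohomology algebra
determine the rational homotopy type.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the formality criterion of Nagy and Nordstr\"om
\cite{NN} for highly connected manifolds. The criterion involves two tensors on
the cohomology: the quartic \emph{Bianchi-Massey tensor} $\cF$ of Crowley and
Nordstr\"om \cite{CN}, and the quintic \emph{pentagonal Massey tensor} $\cP$.
We treat both as parts of the map induced on cohomology by a single morphism
out of a Koszul complex. The definitions are recalled in
\S\ref{subsec:def}.

Coefficients are always rational, and DGAs are graded commutative and
concentrated in non-negative degrees.

\subsection{The formality criterion}

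The tensors are computed from a \emph{cochain choice} $c$, which also
determines a \emph{uniform triple product} $\cT_c$. Call $c$ \emph{normalised}
if $\cT_c = 0$. The tensor $\cF$ does not depend on $c$. If $\cF = 0$ for a
closed oriented manifold, then normalised choices exist, and they all give the
same pentagonal tensor $\cP$. We prove these facts in
Section~\ref{sec:tensors}, and the criterion itself in
Section~\ref{sec:main}.

\begin{thm}[{\cite[Theorems 1.7 and 5.4]{NN}}]
\label{thm:formal}
Let $M$ be a closed \conn{} manifold of dimension $m \leq 5n-2$, where
$n \geq 2$. Then $M$ is formal precisely when both $\cF$ and $\cP$ vanish.
\end{thm}

The idea is as follows. A cochain choice is a morphism from the Koszul complex
$K$ of the quadratic relations in $H^*(M)$ to the forms on $M$. There is also
an obvious morphism $K \to H^*(M)$. When the tensors vanish, the two can be
made to agree on the degree $m$ cohomology of a subalgebra of $K$ that has the
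cohomology of $M$ up to the middle dimension. Poincar\'e duality then allows us
to kill the remaining cohomology of this subalgebra, one class at a time,
without losing the agreement.

\subsection{Relation to earlier proofs}

In \cite{NN}, well-definedness of $\cP$ comes from a long cochain calculation
and a transformation rule \cite[\S2.3 and Theorem 4.10]{NN}. Well-definedness
of $\cF$ and the existence of normalised choices are quoted from
\cite[Lemmas 2.5 and 2.8]{CN}. Formality is proved by constructing the minimal
model up to degree $3n-2$, analysing its cocycles, correcting the generators
that kill triple products, and applying the $s$-formality theorem of
Fern\'andez and Mu\~noz \cite[Theorem~3.1]{FM}.

Another approach compares the tensors with $C_\infty$-obstruction classes.
This was done for $\cF$ by Fiorenza and L\^e \cite{FL}, and for $\cP$ by Yang
and Liu \cite{YL}. The latter comparison holds with no upper bound on the
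dimension, but it uses homotopy transfer, the bar-cobar resolution and Harrison
homology, and it takes the facts about normalised choices from \cite{CN,NN}.

Our proof uses none of these results, and needs no description of the minimal
model. The cochain calculation is replaced by a standard homotopy and the
one-line identity \eqref{eq:quadratic}. The generators that kill triple
products need no separate treatment, because one inductive step
(Proposition~\ref{prop:extend}) handles them and all later generators alike.

Several ideas are borrowed. The bigrading of $K$, and the description of the
domains of $\cT_c$ and $\cP_c$ as spaces of cocycles, appear inside the minimal
model in the proof of \cite[Theorem~5.4]{NN}. Studying formality by mapping a
partial resolution of the cohomology into the DGA goes back to Halperin and
Stasheff \cite{HS}, and is also the strategy of \cite{YL}.
Proposition~\ref{prop:normalise} is a form of one implication in
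\cite[Lemma~2.8]{CN}. Correcting one generator at a time by Poincar\'e duality
is the idea of the proof of \cite[Theorem~3.1]{FM}; we apply it to a pair of
morphisms rather than to a splitting of the generators. For related results on
recovering a manifold from its lower half and its fundamental class, see Kreck
and Triantafillou \cite{KT} and \cite{CN}.

\subsection{Classification by $\cP$}

The argument compares two DGAs, and does not need either to be formal. At no
extra cost it therefore gives the following, which is
\cite[Conjecture~1.9]{NN}.

\begin{thm}
\label{thm:classify}
Let $M$ and $M'$ be closed \conn{} manifolds of dimension $m \leq 5n-2$, where
$n \geq 2$, both with $\cF = 0$. The algebra isomorphisms
$H^*(M) \to H^*(M')$ induced by homotopy equivalences of the rationalisations
are exactly those that preserve $\cP$.
\end{thm}

The results of \cite{NN} on diffeomorphism classes of $8$-manifolds are
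independent of the formality criterion, and we do not discuss them.

\section{The tensors as induced maps}
\label{sec:tensors}

Fix a finite-dimensional graded commutative algebra
$H = \bigoplus_{k \geq 0} H^k$ with $H^0 = \Q$. A \emph{DGA with cohomology
$H$} is a DGA $\cA$ together with an algebra isomorphism $H^*(\cA) \cong H$.
For a morphism $f : B \to \cA$ and a cocycle or cohomology class $z$ of $B$, we
write $f_* z \in H$ for the class of its image.

\subsection{Definition of $\cF$, $\cT$ and $\cP$}
\label{subsec:def}

For a graded vector space $V$, let $\cG^a V$ be its $a$-th graded symmetric
power and $\Lambda V = \bigoplus_a \cG^a V$ the free graded commutative
algebra. Let $E$ be the kernel of multiplication $\cG^2 H \to H$, and let
$U = \{\bar e : e \in E\}$ be a copy of $E$ with $|\bar e| = |e| - 1$.

\begin{defn}
The \emph{Koszul complex} of $E$ is the DGA
\[ K = \Lambda(H \oplus U), \qquad dx = 0 \quad (x \in H), \qquad
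d\bar e = e \quad (e \in E) . \]
A \emph{cochain choice} for a DGA $\cA$ with cohomology $H$ is a DGA morphism
$c : K \to \cA$ such that $c_* x = x$ for all $x \in H$.
\end{defn}

In forming $K$ we regard $H$ only as a vector space, so its unit $1_H$ is one
of the free generators. Put $K_{a,b} = \cG^a H \otimes \cG^b U$. Since
$dK_{a,b} \subseteq K_{a+2,b-1}$, the space of cocycles of $K$ is the direct
sum of the spaces $Z_{a,b} = K_{a,b} \cap \ker d$. Superscripts denote
cohomological degree.

The morphism $\rho : K \to (H,0)$ that is the identity on $H$ and zero on $U$
is a cochain choice for the DGA $(H,0)$. Every cochain choice satisfies
$c_* = \rho$ on $\Lambda H$.

As $K$ is free, giving $c$ is the same as giving linear maps
$\alpha(x) = c(x)$ and $\gamma(e) = c(\bar e)$ such that $\alpha$ selects
representing cocycles and $d\gamma = \alpha^2|_E$. This is the definition of a
cochain choice in \cite[Definition~4.1]{NN}. The maps $\cT_c$ and $\cP_c$ of
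\cite[Definitions 4.3 and 4.8]{NN} are induced by $\alpha\gamma$ and
$\alpha\gamma^2$ on the respective kernels of
\begin{align*}
H \otimes E &\to \cG^3 H, & x \otimes e &\mapsto xe, \\
H \otimes (E \wedge E) &\to \cG^3 H \otimes E, &
x \otimes (e \wedge e') &\mapsto xe \otimes e' - (-1)^{|e||e'|} xe' \otimes e ,
\end{align*}
where $E \wedge E$ is the graded exterior square. Identify $p \otimes e$ with
$(-1)^{|p|} p \bar e$ for $p \in \Lambda H$, and $x \otimes (e \wedge e')$ with
$(-1)^{|e|} x \bar e \bar e'$. Then the two displayed maps become $d$, while
$\alpha\gamma$ and $\alpha\gamma^2$ become $c$. Thus
\[ \cT_c = c_*|_{Z_{1,1}}, \qquad \cP_c = c_*|_{Z_{1,2}} . \]

The tensor $\cF$ is induced by $e \otimes e' \mapsto \gamma(e)\alpha^2(e')$ on
the graded symmetric tensors in $E \otimes E$ whose image in $\cG^4 H$ is zero.
Identify $E \otimes E$ with $UE \subseteq K_{2,1}$ by
$e \otimes e' \mapsto \bar e e'$. The graded antisymmetric tensors become
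coboundaries, because
$\bar e e' - (-1)^{|e||e'|} \bar e' e = \pm d(\bar e \bar e')$. So, after
extending $\cF$ by zero on these, we have
\[ \cF = c_*|_Y, \qquad \text{where } Y = Z_{2,1} \cap UE . \]
From now on we use only these descriptions of the three tensors.

\subsection{Independence of choices}

\begin{prop}
\label{prop:indep}
Let $c$ and $c'$ be cochain choices for $\cA$. Then they define the same
tensor $\cF$. If both are normalised, then $\cP_c = \cP_{c'}$.
\end{prop}

We first use a homotopy to dispose of the choice of representing cocycles.

\begin{lem}
\label{lem:homotopy}
There is a cochain choice $c''$ with $c''|_H = c|_H$ and $c''_* = c'_*$.
\end{lem}

\begin{proof}
Let $\ev_0, \ev_1 : \cA \otimes \Lambda(t,dt) \to \cA$ be evaluation at $t = 0$
and $t = 1$, where $|t| = 0$. Both are left inverses of the quasi-isomorphism
$\cA \to \cA \otimes \Lambda(t,dt)$. Hence they agree on cohomology, and
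$\ker \ev_0$ is acyclic.

Choose a linear map $\beta : H \to \cA$ of degree $-1$ with
$d\beta = (c - c')|_H$, and define an algebra map $h$ on $\Lambda H$ by
$h(x) = c'(x) + d(t\beta(x))$ for $x \in H$. For each $e$ in a homogeneous
basis of $E$, the cocycle $h(e) - c'(e)$ lies in $\ker \ev_0$, so it has a
primitive $\sigma_e$ there. Setting $h(\bar e) = c'(\bar e) + \sigma_e$ gives a
DGA morphism $h : K \to \cA \otimes \Lambda(t,dt)$ with $\ev_0 h = c'$. Take
$c'' = \ev_1 h$.
\end{proof}

Fix a homogeneous basis $(u_i)$ of $U$, and let $\partial_i$ be the graded
derivation of $K$ with $\partial_i H = 0$ and $\partial_i u_j = \delta_{ij}$.
Checking on generators shows that $\partial_i d = \pm d \partial_i$ and that
the derivation $\sum_i u_i \partial_i$ counts the factors from $U$. That is,
\begin{equation}
\label{eq:partial}
\partial_i Z_{a,b} \subseteq Z_{a,b-1}, \qquad
\sum_i u_i \, \partial_i z = bz \quad (z \in K_{a,b}) .
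\end{equation}
Suppose that $c$ and $c'$ agree on $H$. Then $c'(u_i) = c(u_i) + \eta_i$ for
cocycles $\eta_i$, and conversely any cocycles $\eta_i$ of degree $|u_i|$
define a cochain choice $c'$ in this way. We have
\begin{align}
\label{eq:linear}
c'(z) - c(z) &= \sum_i \eta_i \, c(\partial_i z) && (z \in K_{a,1}), \\
\label{eq:quadratic}
c'(z) - c(z) &= \frac12 \sum_i \eta_i
\bigl( c(\partial_i z) + c'(\partial_i z) \bigr) && (z \in K_{a,2}).
\end{align}
The first identity is immediate from \eqref{eq:partial}. For the second, take
$z = u_j u_k p$ with $p \in \cG^a H$; both sides are
$\bigl(\eta_j c(u_k) + c(u_j)\eta_k + \eta_j\eta_k\bigr) c(p)$.

\begin{proof}[Proof of Proposition \ref{prop:indep}]
By Lemma~\ref{lem:homotopy} we may assume that $c$ and $c'$ agree on $H$. If
$z \in Y$, then each $\partial_i z$ lies in $E = dU$, so the right side of
\eqref{eq:linear} is exact. If $z \in Z_{1,2}$, then each $\partial_i z$ lies
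in $Z_{1,1}$, so the right side of \eqref{eq:quadratic} is exact when
$\cT_c = \cT_{c'} = 0$.
\end{proof}

\subsection{Existence of normalised choices when $\cF = 0$}

For the rest of the paper $H$ is a \emph{Poincar\'e algebra of dimension $m$}.
This means that $H^m \cong \Q$ and that the product
$H^k \times H^{m-k} \to H^m$ is a perfect pairing for every integer $k$.

\begin{lem}
\label{lem:duality}
Let $\ell : V \to H^m$ and $\theta_i : V \to H^{m-k_i}$ be finitely many linear
maps on a vector space~$V$. If $\ell$ vanishes on $\bigcap_i \ker \theta_i$,
then $\ell = \sum_i y_i \theta_i$ for some $y_i \in H^{k_i}$.
\end{lem}

\begin{proof}
The map $\ell$ factors through $(\theta_i) : V \to \bigoplus_i H^{m-k_i}$, and
every linear map $H^{m-k} \to H^m$ is left multiplication by an element of
$H^k$.
\end{proof}

\begin{prop}
\label{prop:normalise}
If $\cA$ has $\cF = 0$, then it has a normalised cochain choice $c$ such that
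$c_*$ also vanishes on $Z^m_{2,1}$.
\end{prop}

\begin{proof}
Start with any choice $c$. The common kernel of the maps
$\rho\partial_i : Z^m_{2,1} \to H^{m-|u_i|}$ consists of the cocycles
$z = \sum u_i \, \partial_i z$ with every $\partial_i z \in E$. This is $Y^m$,
on which $c_* = \cF = 0$. By Lemma~\ref{lem:duality} there are
$y_i \in H^{|u_i|}$ with
\[ c_* z = \sum_i y_i \, \rho(\partial_i z) \qquad (z \in Z^m_{2,1}) . \]
Subtract a cocycle representing $y_i$ from each $c(u_i)$. By \eqref{eq:linear},
the new choice $c$ has $c_* Z^m_{2,1} = 0$.

Now let $z \in Z^k_{1,1}$. For every $x \in H^{m-k}$ (including $x = 1_H$ when
$k = m$) we have $xz \in Z^m_{2,1}$, and so $x \, c_* z = 0$. Poincar\'e
duality gives $c_* z = 0$. Thus $c$ is normalised.
\end{proof}

When $\cF = 0$, we can therefore define $\cP$ to be $\cP_c$ for any normalised
$c$.

\section{Extending a pair of morphisms}
\label{sec:extend}

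\begin{defn}
Two DGAs $\cA$ and $\cA'$ with cohomology $H$ are \emph{equivalent over $H$}
if there are a DGA $\cM$ and quasi-isomorphisms $f : \cM \to \cA$ and
$g : \cM \to \cA'$ with $f_* = g_* : H^*(\cM) \to H$.
\end{defn}

We now show that it is enough to construct such a pair up to the middle
dimension, provided that the two maps agree on cohomology in degree $m$.

\begin{prop}
\label{prop:extend}
Let $\cA$ and $\cA'$ be DGAs with cohomology $H$, and let $s \geq 2$ be an
integer with $m \leq 2s$. Let $B$ be a DGA that is finite-dimensional in each
degree, with $B^0 = \Q$ and $B^1 = 0$. Suppose that $f : B \to \cA$ and
$g : B \to \cA'$ are morphisms such that
\begin{enumerate}
\item[(a)] $f_*$ and $g_*$ agree on a graded subspace $S \subseteq H^*(B)$
that they map onto $H$;
\item[(b)] $g_*$ is injective on $H^j(B)$ for $j \leq s$;
\item[(c)] $f_*$ and $g_*$ agree on $H^m(B)$.
\end{enumerate}
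Then $\cA$ and $\cA'$ are equivalent over $H$.
\end{prop}

\begin{proof}
For $x \in H^j(B)$ and $y \in S^{m-j}$, conditions (a) and (c) give
\[ (f_* x - g_* x) \, g_* y = f_*(xy) - g_*(xy) = 0 . \]
By Poincar\'e duality, $f_* = g_*$ in all degrees. This map is surjective, so
it remains to kill its kernel while preserving the hypotheses.

Let $z$ be a cocycle representing a non-zero class of least degree $k+1$ in the
kernel. Then $k \geq s$ by (b). Put
\[ B' = B \otimes \Lambda(v), \qquad |v| = k, \qquad dv = z , \]
and extend $f$ and $g$ by sending $v$ to any primitives of $f(z)$ and $g(z)$.
Since $B^0 = \Q$, $B^1 = 0$ and $k \geq 2$, the part of $B'/B$ in degrees
$\leq k+1$ is spanned by $v$. The long exact sequence gives
\begin{equation}
\label{eq:kill}
H^j(B') = H^j(B) \quad (j \leq k), \qquad H^{k+1}(B') = H^{k+1}(B)/\Q[z] .
\end{equation}
So $B'$ satisfies (b), and it satisfies (a) with the image of $S$. We will
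arrange (c) by changing $f(v)$.

As $m \leq 2k$, a cocycle of degree $m$ in $B'$ has the form
$w = a + vb + \lambda v^2$, with $a, b \in B$ and $\lambda \in \Q$. The last
term is present only if $m = 2k$ and $k$ is even. The coefficient of $v$ in
$dw = 0$ is $(-1)^k db + 2\lambda z$. Since $z$ is not exact in $B$, it follows
that $\lambda = 0$ and $db = 0$.

Suppose that $g_* b = 0$. Since $|b| = m-k \leq s$, condition (b) gives
$b = db'$ for some $b' \in B$. Then $w - (-1)^k d(vb')$ lies in $B$, so
$f_* w = g_* w$. Thus Lemma~\ref{lem:duality} applies to the linear maps
$w \mapsto f_* w - g_* w$ and $w \mapsto g_* b$. It gives $y \in H^k$ with
\[ f_* w - g_* w = y \, g_* b = y \, f_* b \]
for every cocycle $w = a + vb$ of degree $m$. Subtracting a cocycle
representing $y$ from $f(v)$ makes (c) hold for $B'$.

Repeat this step as long as the kernel is non-zero, and let $\cM$ be the union
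of the resulting DGAs. By \eqref{eq:kill}, each step reduces the dimension of
the kernel in its lowest degree and creates no kernel below that degree. So the
kernel in any given degree is zero from some stage on, and the extensions of
$f$ and $g$ to $\cM$ induce the same isomorphism $H^*(\cM) \to H$.
\end{proof}

\section{$\cP$ and the rational homotopy type}
\label{sec:main}

\subsection{Comparing two DGAs}

Both theorems of the introduction are cases of the following one.

\begin{thm}
\label{thm:main}
Let $n \geq 2$, and let $H$ be a Poincar\'e algebra of dimension
$m \leq 5n-2$ with $H^k = 0$ for $0 < k < n$. Let $\cA$ and $\cA'$ be DGAs with
cohomology $H$, and suppose that $\cF_{\cA'} = 0$. Then $\cA$ and $\cA'$ are
equivalent over $H$ if and only if $\cF_{\cA} = 0$ and
$\cP_{\cA} = \cP_{\cA'}$.
\end{thm}

\begin{proof}
Suppose that $f : \cM \to \cA$ and $g : \cM \to \cA'$ form an equivalence over
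$H$, and identify $H^*(\cM)$ with $H$ by $f_* = g_*$. A cochain choice $c$ for
$\cM$ gives choices $fc$ and $gc$ with $(fc)_* = c_* = (gc)_*$. By
Proposition~\ref{prop:indep}, $\cF_{\cA} = \cF_{\cM} = \cF_{\cA'} = 0$. By
Proposition~\ref{prop:normalise} we may take $c$ to be normalised. Then so are
$fc$ and $gc$, and hence $\cP_{\cA} = \cP_{\cA'}$.

Conversely, suppose that $\cF_{\cA} = 0$ and $\cP_{\cA} = \cP_{\cA'}$. Take
choices $c$ for $\cA$ and $c'$ for $\cA'$ as in
Proposition~\ref{prop:normalise}. Then
\begin{equation}
\label{eq:agree}
c_* = c'_* \quad \text{on} \quad
\Lambda H, \quad Z_{1,1}, \quad Z^m_{2,1} \quad \text{and} \quad Z_{1,2} ,
\end{equation}
the common values being $\rho$, $0$, $0$ and $\cP$.

Let $V$ be a graded complement to $H^{>0} \cdot H^{>0}$ in $H^{>0}$, let
$N = \{\bar e : e \in E \cap \cG^2 V\}$, and consider the sub-DGA
\[ B = \Lambda(V \oplus N) \subseteq K . \]
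Its summand $B_{a,b} = \cG^a V \otimes \cG^b N$ lies in degrees
$\geq an + b(2n-1)$. In particular $B$ is finite-dimensional in each degree,
$B^0 = \Q$ and $B^1 = 0$. Put $s = 3n-2$, so that $2s \geq 5n-2 \geq m$. We
check the conditions of Proposition~\ref{prop:extend} for the restrictions of
$c$ and $c'$ to $B$.

\smallskip
(a) Both induce $\rho$ on $\Lambda V$, and $\rho(\Lambda V) = H$ because $V$
generates $H$.

\smallskip
(b) The part of $B$ in degrees $\leq 3n-2$ is contained in
$\Q \oplus V \oplus \cG^2 V \oplus N$. As $d$ is injective on $N$, the cocycles
in these degrees lie in $\Q \oplus V \oplus \cG^2 V$, where $c'_* = \rho$. By
the choice of $V$, the kernel of $\rho$ on this space is
$E \cap \cG^2 V = dN$.

\smallskip
(c) The degree bounds for $B_{3,1}$, $B_{2,2}$ and $B_{0,3}$ are $5n-1$, $6n-2$
and $6n-3$, all greater than $m$. So every cocycle of degree $m$ in $B$ lies in
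\[ \Lambda H \oplus Z_{0,1} \oplus Z_{0,2} \oplus Z_{1,1} \oplus Z^m_{2,1}
\oplus Z_{1,2} . \]
Here $Z_{0,1} = 0$ because $d$ is injective on $U$, and then $Z_{0,2} = 0$ by
\eqref{eq:partial}. On the other summands $c_* = c'_*$ by \eqref{eq:agree}.

\smallskip
Proposition~\ref{prop:extend} now shows that $\cA$ and $\cA'$ are equivalent
over $H$.
\end{proof}

\subsection{Formality and classification of manifolds}

Let $M$ be as in Theorem~\ref{thm:formal}. It is simply-connected and hence
orientable, so $H = H^*(M)$ satisfies the hypotheses of
Theorem~\ref{thm:main}. Let $\cA = \Omega^*_{PL}(M)$ be its DGA of polynomial
forms.

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Formality of $M$ means that there are quasi-isomorphisms
$\cA \leftarrow \cM \to (H,0)$; a longer chain can be shortened to this form by
taking $\cM$ to be a Sullivan model \cite[\S12]{FHT}. We may compose the second
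map with any automorphism of $H$. So $M$ is formal if and only if $\cA$ and
$(H,0)$ are equivalent over $H$.

The cochain choice $\rho$ for $(H,0)$ vanishes on $K_{a,b}$ whenever $b > 0$.
It is therefore normalised, and $(H,0)$ has $\cF = 0$ and $\cP = 0$. Apply
Theorem~\ref{thm:main} with $\cA' = (H,0)$.
\end{proof}

\begin{rmk}
To deduce formality we needed $\cP$ only on the cocycles in $B^m_{1,2}$. This
space is zero for $m \leq 5n-3$, so in that range $\cF = 0$ suffices, as was
first shown in \cite[Theorem~1.3]{CN}. For $m = 5n-2$ we needed only the
component of $\cP$ in which all five classes have degree $n$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:classify}]
Use a given isomorphism $H^*(M) \to H^*(M')$ to regard
$\cA' = \Omega^*_{PL}(M')$ as a DGA with cohomology $H$. For simply-connected
spaces of finite type, homotopy classes of maps between the rationalisations
correspond to homotopy classes of morphisms between Sullivan models, compatibly
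with the induced maps on cohomology \cite[\S17]{FHT}. So the isomorphism is
induced by a homotopy equivalence of the rationalisations if and only if $\cA$
and $\cA'$ are equivalent over $H$. By Theorem~\ref{thm:main}, this holds if
and only if it preserves $\cP$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CN}
D.~Crowley and J.~Nordstr\"om, \emph{The rational homotopy type of
$(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. \textbf{13}
(2020), 539--575. arXiv:1505.04184.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory},
Graduate Texts in Mathematics, vol.~205, Springer, 2001.

\bibitem{FM}
M.~Fern\'andez and V.~Mu\~noz, \emph{Formality of Donaldson submanifolds},
Math. Z. \textbf{250} (2005), 149--175. arXiv:math/0211017.

\bibitem{FL}
D.~Fiorenza and H.~V.~L\^e, \emph{Unital $C_\infty$-algebras and the real
homotopy type of $(r-1)$-connected compact manifolds of dimension
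$\leq \ell(r-1)+2$}, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online
2025. arXiv:2310.19506.

\bibitem{HS}
S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences},
Adv. Math. \textbf{32} (1979), 233--279.

\bibitem{KT}
M.~Kreck and G.~Triantafillou, \emph{On the classification of manifolds up to
finite ambiguity}, Canad. J. Math. \textbf{43} (1991), 356--370.

\bibitem{NN}
Cs.~Nagy and J.~Nordstr\"om, \emph{Rational homotopy and simply-connected
$8$-manifolds}, arXiv:2105.13660, 2021.

\bibitem{YL}
C.~Yang and X.~Liu, \emph{The pentagonal tensor and the fourth obstruction to
formality}, arXiv:2611.34315, 2026.

\end{thebibliography}

\end{document}
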